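# A short proof of global regularity for the 2D Boussinesq equations with vertical dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Wu proved that the two-dimensional Boussinesq system with only vertical viscosity and vertical diffusivity has a unique global classical solution for all $H^2$ data. We give a short, self-contained proof. After an $L^4$ estimate, it consists of one energy estimate for $\sinh(\lambda v)$, where $v$ is the vertical velocity, and one truncation of $v$ at the fixed height $\lambda$. The global argument uses no frequency decomposition, no logarithmic Sobolev embedding and no logarithmic Gronwall lemma.

## 1. Introduction

Let $\nu,\kappa>0$. On $\mathbb R^2$ consider

$$
U_t+U\cdot\nabla U+\nabla p=\nu U_{yy}+\theta e_2,\qquad
\theta_t+U\cdot\nabla\theta=\kappa\theta_{yy},\qquad
\operatorname{div}U=0, \tag{1}
$$

where $U=(u,v)$ and $e_2=(0,1)$. We write $Z=(u,v,\theta)$ and $\mu=\min(\nu,\kappa)$. The norm $\|\cdot\|$ is that of $L^2(\mathbb R^2)$, and unmarked integrals are over $\mathbb R^2$.

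**Theorem 1** (Cao–Wu [4]). *Let $Z_0=(U_0,\theta_0)\in H^2(\mathbb R^2)$ with $\operatorname{div}U_0=0$. For every $T>0$, system (1) has a unique solution $Z\in C([0,T];H^2)$ with $Z(0)=Z_0$. It satisfies*

$$
Z_y\in L^2(0,T;H^2),\qquad Z_t,\ \nabla p\in C([0,T];L^2)\cap L^2(0,T;H^1).
$$

*The solution is classical: $Z_t$, $\nabla Z$, $Z_{yy}$ and $\nabla p$ are continuous on $\mathbb R^2\times(0,T]$.*

### Previous work

The obstacle to an $H^1$ bound is the term $\int v_y\theta_x^2$. Adhikari, Cao and Wu [1, 2] showed that a bound for $v$ in $L^2_tL^\infty$ would suffice, and that $\|v\|_{L^r}$ grows at most linearly in $r$. Cao and Wu [4] improved the growth to $\sqrt{r\log r}$. They then proved Theorem 1 by a logarithmic interpolation inequality and the conditional $H^2$ estimate of [2].

Li and Titi [6] extended the theorem to data with $Z_0,\partial_xZ_0\in L^2$. They close the estimates at the $H^1$ level, using an anisotropic logarithmic embedding and a logarithmic Gronwall lemma. They take the $\sqrt{r\log r}$ bound from [4]. Every earlier proof of Theorem 1 that I know passes through that bound.

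### What is new

The contribution is the proof, which differs from the earlier ones in two ways.

1. A single energy estimate for $\sinh(\lambda v)$ replaces the $\sqrt{r\log r}$ bound. Its only input about the pressure is $\nabla p\in L^2_tL^2$.
2. The $H^1$ estimate is closed by truncating $v$ at one large, time-independent height. No estimate of the growth of $\|v(t)\|_\infty$ is needed.

| Task | In [4] and [6] | Here |
|---|---|---|
| Pressure | Bounds for $U$ in $L^4$, $v$ in $L^8$, $u_y$ in $L^2$, and $p$ in $L^2$, $L^4$, $H^1$ | Bounds for $U$ in $L^4$ and $\nabla p$ in $L^2$ |
| Large values of $v$ | $L^{2r}$ estimates, with an $r$-dependent frequency splitting of $p$ and Littlewood–Paley theory | One test function |
| Closing the estimates | Logarithmic embedding and a $\log\cdot\log\log$ Gronwall argument | A fixed truncation and a linear differential inequality |

Several ingredients are borrowed, and all are proved below.

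- The $L^4$ estimate and the pressure identity in Step 1 come from [2, 4].
- The $H^1$ computation that opens Step 3 follows [6].
- Inequality (3) is the dual form of an inequality in [3].
- For $f=g$, inequality (4) is equivalent up to a constant, by duality and rescaling, to a directional Riesz transform estimate of Demmel and Wiedemann [5, Lemma 3.1]. They used it to prove energy equality for the anisotropic Navier–Stokes equations. We need a version with two different functions, and prove it without the Fourier transform.

Exponential test functions and truncations are classical devices. Taking a parameter large on a short time interval is in the spirit of Yudovich's uniqueness argument [9].

Sections 2 and 3 contain the whole global argument. They rely on the following routine local result, which is proved in Section 4.

**Proposition 2.** *For $Z_0$ as in Theorem 1, there are $T^*\in(0,\infty]$ and a solution on $[0,T^*)$ for which all conclusions of Theorem 1 hold for each $T<T^*$. If $T^*<\infty$, then*

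$$
\int_0^{T^*}\|\nabla Z\|\,\|\nabla Z_y\|\,dt=\infty .
$$

## 2. Two inequalities

Write $|\cdot|_2$ for the norm of $L^2(\mathbb R)$. For $\phi\in H^1(\mathbb R)$ we have $\phi(s)^2=\int_{-\infty}^s\phi\phi'-\int_s^\infty\phi\phi'$, so

$$
\sup\phi^2\le|\phi|_2\,|\phi'|_2 . \tag{2}
$$

**Lemma 3.** *If $f,f_x,g,g_y\in L^2(\mathbb R^2)$, then*

$$
\|fg\|^2\le\|f\|\,\|f_x\|\,\|g\|\,\|g_y\|. \tag{3}
$$

*If $f,g\in H^1(\mathbb R^2)$ and $\nabla h\in L^2(\mathbb R^2)$, then*

$$
\Big|\int h_y\,fg\Big|^2\le 2\,\|h_x\|\,\|h_y\|\;\|f\|\,\|f_y\|\;\|g\|\,\|g_y\| . \tag{4}
$$

The point of (4) is that $f$ and $g$ are differentiated only in the dissipative direction. Note also that $2\|h_x\|\|h_y\|\le\|\nabla h\|^2$.

*Proof.* By (2), for almost every $(x,y)$,

$$
f(x,y)^2g(x,y)^2\le |f(\cdot,y)|_2\,|f_x(\cdot,y)|_2\;|g(x,\cdot)|_2\,|g_y(x,\cdot)|_2 .
$$

Integration and Cauchy–Schwarz give (3).

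For (4), by density and mollification we may assume that $f,g\in C_c^\infty$ and that $h$ is smooth. Given $\phi\in C_c^\infty(\mathbb R)$, set

$$
\Phi(s)=\int_{\mathbb R}h_y(s,y)\phi(y)\,dy,\qquad\text{so that}\qquad
\Phi'(s)=-\int_{\mathbb R}h_x(s,y)\phi'(y)\,dy .
$$

Then $|\Phi|_2\le\|h_y\|\,|\phi|_2$ and $|\Phi'|_2\le\|h_x\|\,|\phi'|_2$. By (2),

$$
\Phi(s)^2\le\|h_x\|\,\|h_y\|\,|\phi|_2\,|\phi'|_2\qquad\text{for every }s .
$$

Now fix $x$, and take $\phi=(fg)(x,\cdot)$ and $s=x$. With all norms and suprema taken in $y$, (2) gives

$$
|\phi|_2|\phi'|_2\le|f|_2|f_y|_2\sup g^2+|g|_2|g_y|_2\sup f^2\le2\,|f|_2|f_y|_2|g|_2|g_y|_2 .
$$

Hence

$$
\Big|\int_{\mathbb R}h_yfg\,dy\Big|\le\big(2\|h_x\|\|h_y\|\big)^{1/2}\big(|f|_2|f_y|_2|g|_2|g_y|_2\big)^{1/2}.
$$

Integrating in $x$ and applying Hölder's inequality gives (4). ∎

## 3. Proof of Theorem 1

Let $Z$ be the solution of Proposition 2, and fix a finite $T\le T^*$. We show that

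$$
\sup_{t<T}\|\nabla Z(t)\|^2+\int_0^T\|\nabla Z_y\|^2\,dt<\infty . \tag{5}
$$

By Proposition 2, this forces $T^*=\infty$.

In this section, constants $C$ and $K$ depend only on $\nu,\kappa,T,Z_0$. In particular, they do not depend on the parameters $\lambda$ and $t_0$ introduced below. On compact subintervals of $[0,T)$ we have $Z\in C_tH^2\subset C_tL^\infty$ and $Z_t\in L^2_tH^1$, which justifies all the computations.

Testing the temperature equation with $\theta^{q-1}$, for even $q$, shows that $\|\theta\|_{L^q}$ is nonincreasing. Let $q\to\infty$, and test the velocity equation with $U$. This gives

$$
\|\theta\|+\|\theta\|_\infty+\|U\|\le C,\qquad\int_0^T\|U_y\|^2\,dt\le C . \tag{6}
$$

### Step 1. The pressure gradient is square integrable

Put $E=|U|^2$ and $D=\big\|\,|U|\,|U_y|\,\big\|$, so that $\|E_y\|\le2D$. Since $u_x=-v_y$,

$$
\operatorname{div}(U\cdot\nabla U)=2(v_xu_y+v_y^2)=2\operatorname{div}(vU_y).
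$$

Thus $\nabla p$ is the $L^2$-orthogonal projection of $\theta e_2-2vU_y$ onto gradient fields, and

$$
\|\nabla p\|\le\|\theta\|+2D . \tag{7}
$$

Testing the velocity equation with $EU$ gives

$$
\frac14\frac d{dt}\|E\|^2+\nu D^2+\frac\nu2\|E_y\|^2=-\int p_x\,uE-\int p_y\,vE+\int\theta vE .
$$

The last term is at most $\|\theta\|_\infty\|v\|\|E\|\le C\|E\|$. Apply (3) to the product $uE$ in the first term, and apply (4) to the second term. As $\|u_x\|=\|v_y\|$, their sum is at most

$$
\begin{aligned}
2\|\nabla p\|\big(\|U\|\,\|v_y\|\,\|E\|\,\|E_y\|\big)^{1/2}
&\le C(1+D)^{3/2}\|v_y\|^{1/2}\|E\|^{1/2}\\
&\le\frac\nu2D^2+C+C\|v_y\|^2\|E\|^2 .
\end{aligned}
$$

Therefore

$$
\frac d{dt}\|E\|^2+2\nu D^2\le C(1+\|v_y\|^2)(1+\|E\|^2).
$$

By (6) and Gronwall's inequality, $\int_0^TD^2\,dt\le C$. By (7),

$$
\int_0^T\|\nabla p\|^2\,dt\le C . \tag{8}
$$

### Step 2. An exponential estimate for $v$

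For a constant $\lambda\ge1$, put

$$
f=\sinh(\lambda v),\qquad g=\cosh(\lambda v)-1,\qquad N=1+\|f\|^2 .
$$

Then $f,g\in H^2$, and pointwise $|g|\le|f|$ and $|g_y|\le|f_y|$. Test the equation for $v$ with $\lambda\sinh(\lambda v)\cosh(\lambda v)=\lambda(f+fg)$:

$$
\frac12N'+\nu\|f_y\|^2+\nu\|g_y\|^2=\lambda\int(\theta-p_y)(f+fg).
$$

Using (4) for $\int p_yfg$, we bound the right side by

$$
\lambda(\|\theta\|+\|\nabla p\|)\|f\|+\lambda\|\theta\|_\infty\|f\|^2+\lambda\|\nabla p\|\,\|f\|\,\|f_y\| .
$$

Young's inequality and (6) give

$$
N'+\nu\|f_y\|^2\le K\lambda^2\big(1+\|\nabla p\|^2\big)N . \tag{9}
$$

### Step 3. The $H^1$ estimate

Put $X=1+\|\nabla Z\|^2$ and $G=\|\nabla Z_y\|$. The vorticity $\omega=v_x-u_y$ satisfies

$$
\omega_t+U\cdot\nabla\omega=\nu\omega_{yy}+\theta_x,\qquad\|\omega\|=\|\nabla U\|,\qquad\|\omega_y\|=\|\nabla U_y\| .
$$

Test this equation with $\omega$, test the temperature equation with $-\Delta\theta$, and add:

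$$
\frac12X'+\mu G^2\le\int\theta_x\omega-\int(v_x+u_y)\theta_x\theta_y+\int v_y(\theta_x^2-\theta_y^2).
$$

The first term is at most $X$. The second equals $\int\theta\,\partial_y\big[(v_x+u_y)\theta_x\big]$, which is at most $CX^{1/2}G$ by (6).

For the third term, split

$$
v=b+w,\qquad b=\max\big(-\lambda,\min(v,\lambda)\big).
$$

Then $|b|\le\lambda$ and $\nabla w=\mathbf 1_{\{|v|>\lambda\}}\nabla v$. On the set $\{|v|>\lambda\}$ we have $|f_y|=\lambda\cosh(\lambda v)|v_y|\ge\frac12e^{\lambda^2}|v_y|$. Hence

$$
\|w_x\|\le X^{1/2},\qquad\|w_y\|\le2e^{-\lambda^2}\|f_y\| .
$$

Let $\phi$ be $\theta_x$ or $\theta_y$. Integrate by parts in $\int b_y\phi^2$, and apply (4) to $\int w_y\phi^2$:

$$
\begin{aligned}
\Big|\int v_y\phi^2\Big|
&\le\Big(2\lambda+\big(2\|w_x\|\|w_y\|\big)^{1/2}\Big)\|\phi\|\,\|\phi_y\|\\
&\le2\Big(\lambda+\big(e^{-\lambda^2}\|f_y\|X^{1/2}\big)^{1/2}\Big)X^{1/2}G .
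\end{aligned}
$$

By Young's inequality, after enlarging $K$,

$$
X'+\mu G^2\le K\lambda^2X+Ke^{-\lambda^2}\|f_y\|\,X^{3/2}. \tag{10}
$$

### Step 4. Choice of $\lambda$

By (8), we can fix $t_0\in[0,T)$, independent of $\lambda$, such that

$$
K\int_{t_0}^T\big(1+\|\nabla p\|^2\big)\,dt\le\frac12 .
$$

In particular, $K(T-t_0)\le\frac12$. The number $M=\|v(t_0)\|_\infty$ is finite because $t_0<T^*$. Since $|\sinh s|\le|s|e^{|s|}$, we have $N(t_0)\le C\lambda^2e^{2M\lambda}$.

Gronwall's inequality in (9) gives $\nu\int_{t_0}^T\|f_y\|^2dt\le N(t_0)e^{\lambda^2/2}$. By Cauchy–Schwarz,

$$
\int_{t_0}^T\|f_y\|\,dt\le C\lambda\,e^{M\lambda+\lambda^2/4}. \tag{11}
$$

Once $G^2$ is dropped, (10) is a linear inequality for $X^{-1/2}$. On $[t_0,T)$ it gives

$$
\frac d{dt}\Big(e^{K\lambda^2(t-t_0)/2}X^{-1/2}\Big)\ge-\frac K2\,e^{\lambda^2/4}\,e^{-\lambda^2}\|f_y\| .
$$

Integrating and using (11), we obtain, for all $t\in[t_0,T)$ and all $\lambda\ge1$,

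$$
e^{\lambda^2/4}X(t)^{-1/2}\ge X(t_0)^{-1/2}-C\lambda\,e^{M\lambda-\lambda^2/2}.
$$

The last term tends to $0$ as $\lambda\to\infty$. Fix $\lambda$ so large that it is at most $\frac12X(t_0)^{-1/2}$. Then

$$
X(t)\le4e^{\lambda^2/2}X(t_0)\qquad\text{for }t_0\le t<T .
$$

Integrating (10) and using (11) again gives $\int_{t_0}^TG^2\,dt<\infty$. Since $Z\in C([0,t_0];H^2)$, this proves (5), and with it Theorem 1. ∎

**Remark.** Step 2 also removes the logarithm from the Cao–Wu bound. Applying (8) and (9) on $[0,T]$ gives $\|\sinh(\lambda v)\|^2\le e^{C\lambda^2}$. For even $r\ge2$, the Taylor series gives $\sinh^2s\ge s^r/r!\ge(s/r)^r$. Take $\lambda=\sqrt r$ and interpolate between even exponents:

$$
\sup_{t\le T}\|v(t)\|_{L^r}\le C\sqrt r\qquad(2\le r<\infty).
$$

I make no priority claim for this by-product. In particular, I have not compared it with the estimates in the recent preprint of Li and Ye [7] on the related MHD system with horizontal dissipation.

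## 4. Local theory: proof of Proposition 2

This is the standard energy method (compare [8, Chapter 3]). We give the details because $H^2$ is the borderline exponent not covered by the inviscid theory.

Let $\mathbb P$ act as the Leray projection on the first two components and as the identity on the third. Put $\Lambda=\operatorname{diag}(\nu,\nu,\kappa)$ and $BZ=(0,\theta,0)$. For $Z\in C_tH^2$ with $\operatorname{div}U=0$, system (1) is equivalent to

$$
Z_t-\Lambda Z_{yy}=F(Z):=\mathbb P(BZ-U\cdot\nabla Z), \tag{12}
$$

with $\nabla p$ the gradient part of $\theta e_2-U\cdot\nabla U$. Multiplication is bounded from $H^2\times H^1$ to $H^1$, so $F(Z)$ and $\nabla p$ belong to $C_tH^1$.

**The $H^2$ estimate.** Let $Y=\|Z\|^2+\|\Delta Z\|^2$, which is equivalent to $\|Z\|_{H^2}^2$. For smooth solutions,

$$
\frac12Y'+\|\Lambda^{1/2}Z_y\|^2+\|\Lambda^{1/2}\Delta Z_y\|^2=\int\theta v+\int\Delta\theta\,\Delta v-\int R\cdot\Delta Z, \tag{13}
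$$

where

$$
R=\Delta(U\cdot\nabla Z)-U\cdot\nabla\Delta Z=\Delta u\,Z_x+2\nabla u\cdot\nabla Z_x+\Delta v\,Z_y+2\nabla v\cdot\nabla Z_y .
$$

Since $\nabla u=(-v_y,u_y)$, we have

$$
|R|\le C\big(|Z_y|\,|\nabla^2Z|+|\nabla Z|\,|\nabla Z_y|\big).
$$

Apply (3) to both products, with the $x$-derivative on the first factor. With $a=\|\nabla Z\|\,\|\nabla Z_y\|$, this gives

$$
\|R\|^2\le Ca\,\|\Delta Z\|\,\|\Delta Z_y\| . \tag{14}
$$

Thus $\|R\|\|\Delta Z\|\le\frac\mu2\|\Delta Z_y\|^2+Ca^{2/3}Y$, and

$$
Y'+\mu\big(\|Z_y\|^2+\|\Delta Z_y\|^2\big)\le C(1+a)Y, \tag{15}
$$

where $C$ depends only on $\mu$.

**Existence.** Let $J_n$ be the $L^2$ projection onto frequencies of size at most $n$. Solve the ordinary differential equation

$$
Z^n_t=\Lambda Z^n_{yy}+J_nF(Z^n),\qquad Z^n(0)=J_nZ_0
$$

in $J_n\mathbb PL^2$. Its solution satisfies (13), and hence (15).

Since $a\le CY$, there is a time $\tau>0$, depending only on $\mu$ and an upper bound for $\|Z_0\|_{H^2}$, such that on $[0,\tau]$:

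- $Z^n$ is bounded in $L^\infty_tH^2$;
- $Z^n_y$ is bounded in $L^2_tH^2$;
- $Z^n_t$ is bounded in $L^\infty_tL^2$.

By the Rellich and Arzelà–Ascoli theorems, a subsequence converges in $C([0,\tau];H^1_{\rm loc})$. The limit $Z$ solves (12) with $Z(0)=Z_0$, obeys the same bounds, and is weakly continuous in $H^2$.

Let $(\xi,\eta)$ be the Fourier variables. Since $(1+\xi^2)^{-1}(1+\eta^2)^{-1}$ is integrable, Cauchy–Schwarz gives

$$
\|\nabla Z\|_\infty\le C\big(\|Z\|_{H^2}+\|Z_y\|_{H^2}\big)\in L^2(0,\tau). \tag{16}
$$

**Continuity in $H^2$.** The function $W=\Delta Z$ solves

$$
W_t-\Lambda W_{yy}=\mathbb P(BW-R-U\cdot\nabla W),
$$

and $R\in L^2_tL^2$ by (14). Convolve with a standard spatial mollifier $\rho_\varepsilon$, and test with $W^\varepsilon=\rho_\varepsilon*W$. The transport term contributes $-\int r_\varepsilon\cdot W^\varepsilon$, where $r_\varepsilon$ is the Friedrichs commutator

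$$
\begin{aligned}
r_\varepsilon(z)&=\big[\rho_\varepsilon*(U\cdot\nabla W)-U\cdot\nabla W^\varepsilon\big](z)\\
&=\int\nabla\rho_\varepsilon(z-z')\cdot\big(U(z')-U(z)\big)\,W(z')\,dz' .
\end{aligned}
$$

This formula gives $\|r_\varepsilon\|\le C\|\nabla U\|_\infty\|W\|$. At almost every time $r_\varepsilon\to0$ in $L^2$: this is clear when $W\in C_c^\infty$, and follows in general from the bound by density. By (16) and dominated convergence, $r_\varepsilon\to0$ in $L^1_tL^2$.

Letting $\varepsilon\to0$ and adding the $L^2$ energy identity, we obtain (13) for $Z$, integrated between any two times. Hence $Y$ is absolutely continuous and satisfies (15). Weak continuity and continuity of the norm give $Z\in C([0,\tau];H^2)$. The stated Sobolev regularity of $Z_t$ follows from (12).

**Uniqueness and continuation.** If $\tilde Z\in C_tH^2$ is another solution, testing the difference of the equations with $\tilde Z-Z$ gives

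$$
\frac d{dt}\|\tilde Z-Z\|^2\le C\big(1+\|\nabla Z\|_\infty\big)\|\tilde Z-Z\|^2 .
$$

By (16), solutions with the same data coincide. The local solutions therefore join into a maximal one on an interval $[0,T^*)$.

Suppose that $T^*<\infty$ and $a\in L^1(0,T^*)$. Then (15) bounds $Y$ on $[0,T^*)$. Restarting close to $T^*$ extends the solution beyond $T^*$, a contradiction.

**The solution is classical.** Fix $T<T^*$ and write $\langle\eta\rangle=(1+\eta^2)^{1/2}$. For $0<t\le T$,

$$
\langle\eta\rangle^{7/4}e^{-\mu t\eta^2}\le Ct^{-7/8}, \tag{17}
$$

and the right side is integrable in time. Since $F(Z)\in C([0,T];H^1)$, Duhamel's formula for (12) gives $\langle\partial_y\rangle^{7/4}Z\in C((0,T];H^1)$.

Let $\mathcal A$ be the space with norm $\|\phi\|_{\mathcal A}=\int\langle\eta\rangle^{1/4}|\hat\phi|\,d\xi\,d\eta$. It is an algebra of bounded continuous functions, and $\mathbb P$ is bounded on it. We have

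$$
\int\frac{\langle\eta\rangle^{1/2}}{\xi^2+\langle\eta\rangle^{7/2}}\,d\xi\,d\eta=\pi\int_{\mathbb R}\langle\eta\rangle^{-5/4}\,d\eta<\infty ,
$$

so Cauchy–Schwarz gives $\|\phi\|_{\mathcal A}\le C\big(\|\phi_x\|+\|\langle\partial_y\rangle^{7/4}\phi\|\big)$. Thus $Z$ and $\nabla Z$ belong to $C((0,T];\mathcal A)$, and hence so do $F(Z)$ and $\nabla p$.

Apply Duhamel's formula once more, starting from any positive time. By (17) and $\eta^2\le\langle\eta\rangle^{7/4}\langle\eta\rangle^{1/4}$, we get $\widehat{Z_{yy}}\in C((0,T];L^1)$. So $Z_{yy}$ is continuous for $t>0$, and by (12) so is $Z_t$. ∎
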